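\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand{\tww}{\mathrm{tww}}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}

\begin{document}
\title{A Greedy Bound for the Twin-width of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
	Ahn, Hendrey, Kim, and Oum~\cite{AHKO} proved that every graph on $n$ vertices has twin-width less than $(n+\sqrt{n\ln n}+\sqrt{n}+2\ln n)/2$.
	We give a short, self-contained proof of this bound for all $n$.
	The contraction sequence is built by a deterministic greedy procedure, whose analysis consists of two averaging arguments.
	With a different value of one parameter, the same proof reduces the term $\sqrt{n\ln n}$ by a factor of $\sqrt{2}$, at the expense of a lower-order term.
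\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{twin-width} $\tww(G)$ of a graph $G$, due to Bonnet, Kim, Thomass\'{e}, and Watrigant~\cite{BKTW}, measures how well the vertices of $G$ can be merged, two groups at a time, while each group has mixed adjacency to only a few others (the definition is in Section~\ref{subsec:twin}).

The largest twin-width of an $n$-vertex graph is close to $n/2$.
Ahn, Hendrey, Kim, and Oum~\cite{AHKO} showed that Paley graphs have twin-width exactly $(n-1)/2$, and Ahn, Chakraborti, Hendrey, Kim, and Oum~\cite{ACHKO} showed that the random graph $G(n,1/2)$ has twin-width $n/2-(1+o(1))\sqrt{3n\ln n}/2$ with high probability.
Biedl, LaGrange, and Spirkl~\cite{BLS} obtained sublinear bounds for graphs of bounded VC-dimension.
For arbitrary graphs, the best upper bound that we know of in the literature is the following, and our purpose is to give a simpler proof of it.

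\begin{restatable}[Ahn, Hendrey, Kim, and Oum~\cite{AHKO}]{THM}{firstmain}\label{main1}
	Every graph $G$ on $n\geq1$ vertices satisfies
	\[
		\tww(G)<\frac{1}{2}\left(n+\sqrt{n\ln n}+\sqrt{n}+2\ln n\right).
	\]
\end{restatable}

Our argument also gives the next bound, which is stronger for large $n$.

\begin{restatable}{THM}{secondmain}\label{main2}
	Every graph $G$ on $n\geq1$ vertices satisfies
	\[
		\tww(G)<\frac{1}{2}\left(n+\sqrt{\frac{n\ln n}{2}}+2\sqrt{n}+\ln n\right).
	\]
\end{restatable}

The proof in~\cite{AHKO} first fixes almost $n/2$ disjoint pairs of vertices and then contracts them in a random order.
It determines how contracting one pair changes the red-degree of another, encodes these changes as a lattice path, and estimates the probability that the path crosses a line whose position depends on the pair.

We do not fix the pairs in advance.
Instead, vertices enter a small pool one at a time, and whenever the pool is full, two of its vertices are contracted.
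A contracted pair is compared only with the vertices that have not yet entered the pool.
Thus we never examine the edges between two contracted pairs, and one threshold serves all pairs.
No randomness or lattice path enumeration is needed, and the final calculation takes a few lines.

Several ingredients come from earlier work.
The plan of contracting disjoint pairs and then finishing arbitrarily is from~\cite{AHKO}.
We find a pair in the pool by Plotkin's averaging argument~\cite{Plotkin}, a version of which is~\cite[Proposition~4.1]{AHKO}.
The weight we assign to a pair is the classical ballot ratio, which occurs as a crossing probability in~\cite[Corollary~2.5]{AHKO}; we use it as a potential, in the manner of Erd\H{o}s and Selfridge~\cite{ES}.
Selecting pairs in a small set by their adjacency to a disjoint large set appears in~\cite[Section~3]{ACHKO}, and counting all contracted vertices as red neighbors appears in~\cite[Theorem~3.1]{BLS}.
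None of these results is assumed below.

Section~\ref{sec:prelim} contains the definitions of twin-width and of the weight of a pair.
In Section~\ref{sec:vertex}, we analyze the greedy procedure and deduce Theorems~\ref{main1} and~\ref{main2}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and a \emph{pair} is a set of two vertices.
For integers $0\leq b<t$, we have $\binom{b}{t}=0$.

\subsection{Twin-width}\label{subsec:twin}

Let $\Pi$ be a partition of the vertex set of a graph $G$.
Distinct parts $X,Y\in\Pi$ are \emph{red neighbors} if $G$ has both an edge and a non-edge between $X$ and~$Y$.
The \emph{red-degree} of a part is its number of red neighbors.
To \emph{contract} two parts is to replace them with their union.
The \emph{twin-width} of $G$ is the least $d$ for which some sequence of contractions turns the partition into singletons into the partition with one part, with all red-degrees at most $d$ throughout.
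This is the usual definition by trigraphs, with each vertex of a trigraph identified with the set of vertices contracted into it; see~\cite{BKRT}.

A vertex $x$ \emph{separates} a pair $P$ not containing $x$ if $x$ is adjacent to exactly one vertex of $P$.
Two singletons are never red neighbors, and a singleton $\{x\}$ is a red neighbor of a pair $P$ precisely when $x$ separates $P$.

\subsection{Weights}

Fix a positive integer $t$.
Let $P$ be a pair and $L$ be a set of vertices disjoint from $P$.
Suppose that $b$ vertices of $L$ separate $P$ and the other $a$ vertices of $L$ do not.
The \emph{weight} of $P$ with respect to $L$ is
\[
	w(P,L):=\frac{\binom{b}{t}}{\binom{a+t}{t}}=\prod_{i=0}^{t-1}\frac{b-i}{a+t-i}.
\]
The letters $a$ and $b$ keep this meaning whenever $P$ and $L$ are clear from the context.
Weights are nonnegative, and $w(P,L)\geq1$ if $b\geq a+t$.
As $a+b=\abs{L}$, it follows that
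\begin{equation}\label{eq:half}
	b\leq\frac{\abs{L}+t-1}{2}\quad\text{whenever } w(P,L)<1.
\end{equation}

\section{Twin-width via greedy contractions}\label{sec:vertex}

Throughout this section, $G$ is a graph on $n\geq1$ vertices, and $k$ and $t$ are positive integers such that
\begin{equation}\label{eq:kt}
	t\left(t-\frac{n}{k}-\ln n\right)\geq\frac{n\ln n}{2}.
\end{equation}
Weights are taken with this value of $t$.
The pool will hold up to $k+1$ vertices, and $L$ will be the set of vertices still waiting to enter it.
By~\eqref{eq:half}, our task is to keep the weight of every contracted pair below $1$.

The first lemma says that, on average, deleting a vertex from $L$ does not increase a weight.

\begin{LEM}\label{lem:delete}
	For a pair $P$ and a set $L\subseteq V(G)\setminus P$,
	\[
		\sum_{x\in L}w(P,L\setminus\{x\})\leq\abs{L}\cdot w(P,L).
	\]
\end{LEM}
\begin{proof}
	Let $w:=w(P,L)$.
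	If $a,b\geq1$, then the vertices that separate $P$ and those that do not contribute
	\[
		b\cdot\frac{\binom{b-1}{t}}{\binom{a+t}{t}}=(b-t)w
		\quad\text{and}\quad
		a\cdot\frac{\binom{b}{t}}{\binom{a+t-1}{t}}=(a+t)w
	\]
	to the sum, respectively, and these add up to $\abs{L}w$.
	If $b=0$, then every term is $0$.
	If $a=0<b$, then the sum is $(b-t)w\leq\abs{L}w$.
\end{proof}

The second lemma finds a pair of small weight in a full pool.

\begin{LEM}\label{lem:pair}
	Let $W$ and $L$ be disjoint subsets of $V(G)$ with $\abs{W}=k+1$.
	Then $w(P,L)\leq1/n$ for some pair $P\subseteq W$.
\end{LEM}
\begin{proof}
	Let $\mu:=n/k$, so that~\eqref{eq:kt} reads $t(t-\mu)\geq(t+n/2)\ln n$.
	In particular, $t\geq\mu$.
	Each vertex of $L$ separates at most $(k+1)^2/4$ of the $k(k+1)/2$ pairs in $W$.
	Hence some pair $P\subseteq W$ has
	\[
		b\leq\frac{k+1}{2k}\abs{L}\leq\frac{\abs{L}+\mu}{2}.
	\]
	This means that $b-\mu\leq a$, and it also gives $b-\mu\leq n/2$.
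	If $b<t$, then $w(P,L)=0$.
	Otherwise, since $t\leq b\leq a+t$, each of the $t$ factors $(b-i)/(a+t-i)$ of $w(P,L)$ is positive and at most
	\[
		\frac{b}{a+t}\leq1-\frac{t-\mu}{t+b-\mu}\leq1-\frac{t-\mu}{t+n/2}\leq1-\frac{\ln n}{t}.
	\]
	Therefore $w(P,L)\leq(1-(\ln n)/t)^t\leq1/n$.
\end{proof}

The two lemmas provide the two steps of the greedy procedure.

\begin{PROP}\label{prop:greedy}
	If $k$ and $t$ satisfy~\eqref{eq:kt}, then $\tww(G)\leq(n+k+t)/2-1$.
\end{PROP}
\begin{proof}
	Let $d:=(n+k+t)/2-1$.
	We maintain a set $M$ of disjoint pairs, and split the vertices not covered by $M$ into two sets $W$ and $L$, so that
	\begin{equation}\label{eq:inv}
		\abs{W}\leq k+1\quad\text{and}\quad\sum_{P\in M}w(P,L)\leq\frac{\abs{M}}{n}.
	\end{equation}
	The current partition $\Pi$ consists of the pairs in $M$ and the singletons from $W\cup L$.
	Initially, $M=W=\emptyset$ and $L=V(G)$.
	As long as $L\neq\emptyset$, we perform one of the following steps.
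	\begin{enumerate}[(i)]
		\item If $\abs{W}\leq k$, then move a vertex from $L$ to $W$ without increasing $\sum_{P\in M}w(P,L)$.
		Summing Lemma~\ref{lem:delete} over $P\in M$ shows that such a vertex exists.
		\item If $\abs{W}=k+1$, then take a pair $P\subseteq W$ with $w(P,L)\leq1/n$, given by Lemma~\ref{lem:pair}.
		Contract its two vertices, that is, remove them from $W$ and add $P$ to $M$.
	\end{enumerate}
	Both steps preserve~\eqref{eq:inv} and decrease $2\abs{L}+\abs{W}$, so the procedure ends.

	We claim that all red-degrees in $\Pi$ are at most $d$ at every stage.
	A singleton has red-degree at most $\abs{M}\leq n/2\leq d$.
	For $P\in M$, we have $w(P,L)\leq1/2$ by~\eqref{eq:inv}, so~\eqref{eq:half} bounds the number of red neighbors of $P$ in $L$.
	Count all other parts outside $L$ as red neighbors too.
	Since $n=2\abs{M}+\abs{W}+\abs{L}$, the red-degree of $P$ is at most
	\[
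		(\abs{M}-1)+\abs{W}+\frac{\abs{L}+t-1}{2}=\frac{n+\abs{W}+t-1}{2}-1\leq d.
	\]

	At the end, $L=\emptyset$ and $\Pi$ has $(n+\abs{W})/2\leq d+1$ parts.
	No red-degree can exceed $d$ from then on, so the remaining contractions may be arbitrary.
\end{proof}

It remains to choose $k$ and $t$.

\firstmain*

\begin{proof}
	Graphs with $n\leq2$ have twin-width $0$, so let $n\geq3$.
	Take
	\[
		k:=\lceil\sqrt{n}\rceil\quad\text{and}\quad t:=\lceil\sqrt{n\ln n}+2\ln n\rceil.
	\]
	Then $t\geq2\sqrt{n}$.
	This is clear if $\ln n\geq4$.
	If $1\leq\ln n\leq4$, then both $\sqrt{n\ln n}$ and $2\ln n$ are at least $\sqrt{n}$, because the convex function $e^{x/2}-2x$ is negative at $x=1$ and at $x=4$.
	Hence $n/k\leq t/2$, and
	\[
		t\left(t-\frac{n}{k}-\ln n\right)\geq\frac{t(t-2\ln n)}{2}\geq\frac{n\ln n}{2}.
	\]
	So Proposition~\ref{prop:greedy} applies, and the theorem follows from $k+t-2<\sqrt{n}+\sqrt{n\ln n}+2\ln n$.
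\end{proof}

\secondmain*

\begin{proof}
	Take $k:=\lceil\sqrt{n}\rceil$ and $t:=\lceil\sqrt{(n\ln n)/2}+\sqrt{n}+\ln n\rceil$.
	Both factors on the left of~\eqref{eq:kt} are at least $\sqrt{(n\ln n)/2}$.
	So Proposition~\ref{prop:greedy} applies, and the theorem follows from $k+t-2<\sqrt{(n\ln n)/2}+2\sqrt{n}+\ln n$.
\end{proof}

\end{document}
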